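# From optimal teleportation to diffusion on fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Wasserstein distance between small perturbations of the natural measure on a fractal. Suppose the fractal carries an energy of exponent $s$ and walk dimension $\beta$ which satisfies the usual Poincaré and capacity bounds. We prove that for $p=\beta/(s-1)$ the cost $W_p^p$, between densities bounded above and below, is comparable to the dual norm of this energy raised to the power $s/(s-1)$. On the Sierpiński carpet this covers every $p>1$.

As applications we find the exact order of the cost of teleporting a small mass between two points and, outside one borderline case, the exact rate of convergence of empirical measures in $W_p$.

On the Sierpiński gasket, with $p=\log5/\log2$, we obtain a sharp limit:
$$\lim_{\epsilon\to0}\epsilon^{-2}W_p^p(\mu+\epsilon\nu_+,\mu+\epsilon\nu_-)=\kappa\|\nu\|_*^2,$$
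where $\|\cdot\|_*$ is dual to the Dirichlet form of Brownian motion. We deduce a limit law for the random matching cost and a Jordan–Kinderlehrer–Otto theorem: the minimizing movements of the entropy for the cost $|x-y|^p$ converge to the heat flow on the gasket.

## 1 Introduction

### 1.1 Notation

- $X$ is a compact connected metric space of diameter $1$, with distance $|x-y|$. Balls are open, and $AB(x,r):=B(x,Ar)$.
- $\mu$ is a probability measure on $X$ with $\mu(B(x,r))\asymp r^d$ for all $x\in X$ and $0<r\le1$. The $\mu$-average of $u$ on a ball $B$ is $u_B$.
- $\mathcal M_+$ denotes the finite nonnegative Borel measures, and $\mathcal M_0$ the signed measures of total mass zero. The Jordan decomposition is $\nu=\nu_+-\nu_-$, and $\langle\nu,u\rangle:=\int u\,d\nu$.
- Unless stated otherwise, $c,C$ and the constants in $\asymp$ depend only on $X$, $\mu$ and the energy of Definition 2.1.

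### 1.2 Background

For $\mu_0,\mu_1\in\mathcal M_+$ of equal mass, $W_p^p(\mu_0,\mu_1)$ is the minimum of $\int|x-y|^p\,d\pi$ over plans $\pi$ with these marginals. Kantorovich duality ([V], Theorem 5.10) reads
$$W_p^p(\mu_0,\mu_1)=\max_{\phi\in C(X)}\ \langle\mu_0,\phi\rangle-\langle\mu_1,\phi^+\rangle,\qquad \phi^+(y):=\max_x\big(\phi(x)-|x-y|^p\big).\tag{1}$$
A maximizer is called an *optimal potential*. It satisfies $\phi(x)-\phi^+(y)=|x-y|^p$ on the support of every optimal plan. Since plans can be added,
$$W_p^p(\mu_0+\mu_0',\mu_1+\mu_1')\le W_p^p(\mu_0,\mu_1)+W_p^p(\mu_0',\mu_1').\tag{2}$$
For $b\in\mathcal M_+$ and $\nu\in\mathcal M_0$ put
$$\mathcal C(b,\nu):=W_p^p(b+\nu_+,b+\nu_-).$$
By (2), this cost does not increase when the background $b$ increases. Also $\mathcal C(tb,t\nu)=t\,\mathcal C(b,\nu)$.

If $\mu$ is Lebesgue measure on a convex body and $\nu$ is regular, then $\mathcal C(\mu,\epsilon\nu)$ behaves like $\epsilon^p\|\nu\|^p_{W^{-1,p}}$; see [Lo], [DNS], [P]. Wolansky [W] asked what happens when this linearization fails. He assumed that any two points are joined by thick families of Lipschitz curves, and proved
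$$\mathcal C(\mu,\epsilon\nu)^{1/p}=O(\epsilon^q),\qquad q=\min(1,\,1/p+1/d),$$
with a logarithmic correction when the two terms agree. For supports with finitely many components he found the exponent $1/p$ and identified the limit, which he named optimal teleportation.

Fractals such as the Sierpiński gasket and carpet belong to neither case. They are connected, but have too few rectifiable curves. In this paper we determine what replaces the Sobolev linearization on such sets.

### 1.3 Measures of fractal support

On these spaces the Sobolev energy $\int|\nabla u|^s$ is replaced by an energy $\mathcal E$ which scales with a walk dimension $\beta\ge s$. Theorem 1 states that, for densities bounded above and below,
$$W_p^p(\mu_0,\mu_1)\asymp\|\mu_0-\mu_1\|_*^{\alpha},\qquad p=\frac{\beta}{s-1},\quad\alpha=\frac s{s-1},$$
where $\|\cdot\|_*$ is dual to $\mathcal E$.

In Euclidean space $\alpha=p$. On a fractal $\alpha<p$, because mass travels by jumps whose length depends on the local flux. In particular, the Dirichlet form of a sub-Gaussian diffusion ($s=2$) corresponds to the cost $|x-y|^\beta$, rather than to the quadratic cost.

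Theorem 2 then gives the teleportation exponent, with matching lower bounds:
$$q=\min\big(s/\beta,\ 1/p+1/d\big).$$
For $\beta=s$ this is the exponent of [W].

### 1.4 Application: empirical measures

Let $\hat\mu_n$ be the empirical measure of $n$ independent samples from $\mu$. The general estimates of [BL], [WB] show that $\mathbb EW_p^p(\hat\mu_n,\mu)$ decays with exponent $p/d$ when $d>2p$. When $d<2p$, they only place the exponent between $1/2$ and $p/d$. Exact results in this range, such as [AKT], [AST], [AGGT], rely on Euclidean or Riemannian structure. Theorem 3 shows that the exponent is $\min(\alpha/2,p/d)$.

### 1.5 Sharp limit and the heat equation

Jordan, Kinderlehrer and Otto [JKO] obtained the heat equation as the gradient flow of the entropy for $W_2$. Ambrosio, Gigli and Savaré [AGS] extended this to metric measure spaces, where the resulting flow is that of the Cheeger energy.

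Brownian motion on the gasket is not covered by this theory. Its energy measures are singular with respect to $\mu$ [Ku], so its Dirichlet form is not the integral of a squared metric gradient against $\mu$. One can change both the metric and the measure [Ka], but this changes the diffusion. For Markov chains one can use a dynamical distance built from the generator [M].

In Section 4 we keep the Euclidean distance, the self-similar measure and the static transport problem, and change only the power in the cost. For $p=\log5/\log2$ we prove that $W_p^p$ linearizes exactly to a multiple of Otto's metric for Brownian motion (Theorem 4). The minimizing movement scheme then converges to the heat flow (Theorem 5).

## 2 Detailed description of the main results

**Definition 2.1.** Let $\beta\ge s>1$. An *energy of type $(s,\beta)$* consists of a linear space $\mathcal F\subset C(X)$ and a measure $\Gamma_u\in\mathcal M_+$ for each $u\in\mathcal F$. The space contains the constants and is closed under $u\mapsto|u|$. We write $\mathcal E(u):=\Gamma_u(X)$ and require:

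i) For every Borel set $E$, the map $u\mapsto\Gamma_u(E)^{1/s}$ is a seminorm. Moreover $\Gamma_{|u|}\le\Gamma_u$, and $\Gamma_u(U)=0$ if $u$ is constant on the open set $U$.

ii) For some $A\ge1$ and every ball $B$ of radius $r$,
$$\int_B|u-u_B|^s\,d\mu\le Cr^\beta\,\Gamma_u(AB).$$

iii) For every ball $B$ of radius $r\le1$ there is a *cutoff* $\chi\in\mathcal F$ with $0\le\chi\le1$, $\chi=1$ on $B$, $\chi=0$ off $2B$, and $\mathcal E(\chi)\le Cr^{d-\beta}$.

From now on such an energy is fixed, and
$$p:=\frac\beta{s-1},\qquad\alpha:=\frac s{s-1},\qquad\|\nu\|_*:=\sup\{\langle\nu,u\rangle:\ \mathcal E(u)\le1\}.$$
We shall often use the identities
$$ps=p+\beta,\qquad \beta/s=p/\alpha.\tag{3}$$

Examples:

- If $X$ supports the usual $s$-Poincaré inequality, take the Lipschitz functions and $\Gamma_u=(\operatorname{Lip}u)^s\mu$. Then $\beta=s$ and $\alpha=p$.
- A strongly local regular Dirichlet form with two-sided sub-Gaussian heat kernel bounds of walk dimension $\beta$ gives an energy of type $(2,\beta)$ [GHL]. Then $p=\beta$ and $\alpha=2$. This includes Brownian motion on the gasket [BP] and on generalized Sierpiński carpets [BB].
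- The Vicsek set has an energy of type $(s,s+d-1)$ for every $s>1$ [BC]. Every $p>1$ occurs, and $\alpha=1+(p-1)/d$.
- The Sierpiński carpet has an energy of type $(s,\beta_s)$ for every $s>1$ [MS]. Here the discrete $s$-capacity between opposite sides of the level $n$ graph is $\asymp3^{n(d-\beta_s)}$. Hölder's inequality gives $\beta_s\le\beta_t\le t\beta_s/s$ for $s<t$. A linear test function and a single path give $s\le\beta_s\le s+d-1$. Hence $\beta_s/(s-1)$ decreases continuously from $\infty$ to $1$, and each $p>1$ occurs exactly once.

### 2.1 Fractal support

**Theorem 1.** *Let $\mu_0,\mu_1\in\mathcal M_+$ have equal mass, and let $a,b>0$.*

*i) If $\mu_0\ge a\mu$, then $W_p^p(\mu_0,\mu_1)\le Ca^{1-\alpha}\|\mu_0-\mu_1\|_*^\alpha$.*

*ii) If $\mu_0,\mu_1\le b\mu$, then $W_p^p(\mu_0,\mu_1)\ge cb^{1-\alpha}\|\mu_0-\mu_1\|_*^\alpha$.*

**Theorem 2.** *For $x\ne y$ and small $\epsilon>0$,*
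$$W_p^p(\mu+\epsilon\delta_x,\mu+\epsilon\delta_y)\asymp
\begin{cases}\epsilon^\alpha&\beta>d,\\ \epsilon^\alpha\log(1/\epsilon)&\beta=d,\\ \epsilon^{1+p/d}&\beta<d.\end{cases}$$
*The upper bounds are uniform in $x,y$. The lower bounds, and their range of $\epsilon$, may depend on $|x-y|$.*

**Remark 2.1.** Since $W_p^p$ is jointly convex, the upper bounds also hold for $\mathcal C(\mu,\epsilon\nu)$ whenever $\nu_+$ has mass one.

### 2.2 Empirical measures

**Theorem 3.** *For $n\ge2$,*
$$\mathbb EW_p^p(\hat\mu_n,\mu)\asymp\begin{cases}n^{-\alpha/2}&\alpha d<2p,\\ n^{-p/d}&\alpha d>2p.\end{cases}$$
*If $\alpha d=2p$, the expectation lies between $cn^{-\alpha/2}$ and $Cn^{-\alpha/2}(\log n)^\alpha$.*

For example, on the Vicsek set the rate is $n^{-(d+p-1)/(2d)}$ for every $p>1$.

## 3 Proofs for a general fractal support

We first record a Whitney covering. Fix $\theta>0$, small in terms of $p$ and $A$, and let $\ell:X\to(0,3]$ be $1$-Lipschitz. Take a maximal disjoint family of balls $B(z_j,r_j/4)$ with $r_j=\theta\ell(z_j)$. It is finite, and the balls $B_j:=B(z_j,r_j)$ cover $X$.

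On $5AB_j$ we have $\ell(z_j)/2\le\ell\le2\ell(z_j)$. By the regularity of $\mu$, each $5AB_j$ therefore meets a bounded number of the balls $5AB_i$, all of comparable radius.

### 3.1 Proof of Theorem 1

The first lemma replaces an optimal potential by a function of finite energy. It starts from the midpoint Hopf–Lax interpolant, familiar from displacement interpolation ([V], Chapter 7).

**Lemma 3.1.** *Let $\phi$ be an optimal potential for $(\mu_0,\mu_1)$, and $S$ the support of an optimal plan. Suppose $\mu_0\ge a\mu$ and $0<\delta\le1$. There is $u\in\mathcal F$ with*
$$\mathcal E(u)\le C\big(a^{-1}W_p^p(\mu_0,\mu_1)+\delta^p\big)$$
*such that, for all $(x,y)\in S$,*
$$u(x)-u(y)\ge\tfrac12|x-y|^p-\delta^p,\qquad|u(x)-\phi(x)|\le C(|x-y|+\delta)^p.\tag{4}$$

*Proof.* Define
$$g(z):=\max_{x\in X}\big(\phi(x)-2^{p-1}|z-x|^p\big),\qquad\sigma(z):=\min_{(x,y)\in S}\big(|z-x|+|x-y|\big).$$
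The function $\sigma$ is $1$-Lipschitz. For $(x,y)\in S$ we have $\sigma(x)\le|x-y|$ and $\sigma(y)\le2|x-y|$. In particular
$$\int\sigma^p\,d\mu\le a^{-1}W_p^p(\mu_0,\mu_1).$$

Since $|x'-y|^p\le2^{p-1}(|x'-z|^p+|z-y|^p)$ for every $x'$,
$$\phi(x)-2^{p-1}|z-x|^p\le g(z)\le\phi^+(y)+2^{p-1}|z-y|^p.\tag{5}$$
For $(x,y)\in S$ this gives
$$|g(z)-\phi(x)|\le2^{p-1}(|z-x|+|x-y|)^p.\tag{6}$$
Apply (6) at $z$ and at $z'$, with a pair realizing $\sigma(z)$. We get
$$|g(z)-g(z')|\le2^p(\sigma(z)+|z-z'|)^p.\tag{7}$$

Take the Whitney covering for $\ell=\sigma+\delta$, and let $\chi_j$ be cutoffs for the balls $B_j$. Put
$$\zeta_j:=\max_{i\le j}\chi_i-\max_{i<j}\chi_i,\qquad u:=\sum_jg(z_j)\zeta_j,$$
where an empty maximum is zero. The $\zeta_j$ are nonnegative, sum to one, and vanish off $2B_j$. So $u(z)$ is an average of values of $g$ at points within $4\theta\ell(z)$ of $z$.

The second estimate in (4) now follows from (6). By (5), for $(x,y)\in S$,
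$$u(x)-u(y)\ge|x-y|^p-2^p(4\theta)^p(2|x-y|+\delta)^p.$$
This gives the first estimate, since $\theta$ is small.

On $B_k$ we have $u-g(z_k)=\sum_j(g(z_j)-g(z_k))\zeta_j$. Only boundedly many terms are nonzero there, and by (7) their coefficients are $O(r_k^p)$. Each $\zeta_j$ agrees on $B_k$ with a difference of maxima of boundedly many cutoffs of radius comparable to $r_k$. Properties i) and iii), together with (3), give
$$\Gamma_u(B_k)\le Cr_k^{ps+d-\beta}=Cr_k^{p+d}.$$
Summing over $k$ yields $\mathcal E(u)\le C\int(\sigma+\delta)^p\,d\mu$. ∎

For the opposite direction we need a pointwise inequality in the spirit of Hajłasz (see [HK]). For $u\in\mathcal F$ and integers $k\ge-2$ let
$$\omega_k(x):=\Big(2^{-k(\beta-d)}\,\Gamma_u\big(B(x,A2^{-k})\big)\Big)^{1/s}.$$
By ii), the average of $u$ on $B(x,2^{-k})$ differs by at most $C\omega_k(x)$ from its average on any sub-ball of comparable radius. Telescoping gives
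$$|u(x)-u(y)|\le C\sum_{2^{-k}\le4|x-y|}\big(\omega_k(x)+\omega_k(y)\big).\tag{8}$$
In particular,
$$|u(x)-u(y)|\le C|x-y|^{(\beta-d)/s}\mathcal E(u)^{1/s}\qquad\text{if }\beta>d.\tag{9}$$

**Lemma 3.2.** *For every $u\in\mathcal F$ there is a Borel function $h:X\to[0,\infty]$ with $\int h\,d\mu\le C\mathcal E(u)$ and*
$$|u(x)-u(y)|\le|x-y|^p+h(x)+h(y)\qquad(x,y\in X).$$

*Proof.* For a small constant $c_0>0$ let
$$R(x):=\sup\{r>0:\ \Gamma_u(B(x,r))>c_0r^{p+d}\},$$
with $\sup\emptyset=0$. If $A2^{-k}>R(x)$, then $\omega_k(x)\le Cc_0^{1/s}2^{-kp}$ by (3). Choose $c_0$ so that such terms contribute at most $|x-y|^p$ to (8). The pointwise inequality then holds with
$$h(x):=C\sum_{A2^{-k}\le R(x)}\omega_k(x).$$

Whenever $R(x)>0$, choose $r_x>R(x)/2$ with $\Gamma_u(B(x,r_x))>c_0r_x^{p+d}$. The Vitali covering lemma selects disjoint balls $B(x_i,r_i)$ from this family, such that each $B(x,r_x)$ meets one with $r_i\ge r_x/2$. For that index, $x\in B(x_i,3r_i)$ and $R(x)\le4r_i$.

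Let $A2^{-k}\le4r_i$. By Fubini's theorem, and since $7r_i>R(x_i)$,
$$\int_{B(x_i,3r_i)}\omega_k^s\,d\mu\le C2^{-k\beta}\Gamma_u(B(x_i,7r_i))\le C2^{-k\beta}r_i^{p+d}.$$
Apply Hölder's inequality and sum over these $k$. The result is at most $Cr_i^{(\beta+p)/s+d}=Cr_i^{p+d}$. Since the selected balls are disjoint,
$$\int h\,d\mu\le C\sum_ir_i^{p+d}\le C\mathcal E(u).\qquad∎$$

*Proof of Theorem 1.* Write $W=W_p(\mu_0,\mu_1)$. For i), integrate the first estimate in (4) against the optimal plan and let $\delta\to0$. This gives
$$\tfrac12W^p\le C\|\mu_0-\mu_1\|_*\,(W^p/a)^{1/s},$$
which is the claim.

For ii), integrate Lemma 3.2, applied to $tu$, against an optimal plan:
$$t\langle\mu_0-\mu_1,u\rangle\le W^p+Cbt^s\mathcal E(u).$$
Now optimize over $t>0$ and $u$. ∎

### 3.2 Proof of Theorem 2

Put $r=\epsilon^{1/d}$, and let $m_x$ be the normalized restriction of $\mu$ to $B(x,r)$. Replacing $\delta_x,\delta_y$ by $m_x,m_y$ changes the distance $W_p$ by at most $2\epsilon^{1/p+1/d}$. The new measures have densities between $1$ and $C$, so Theorem 1 gives
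$$W_p^p(\mu+\epsilon m_x,\mu+\epsilon m_y)\asymp\epsilon^\alpha\|m_x-m_y\|_*^\alpha.\tag{10}$$
Note that $1+p/d-\alpha$ has the sign of $\beta-d$. Telescoping as in (8),
$$\|m_x-\mu\|_*\le C\sum_{r\le2^{-k}\le4}2^{-k(\beta-d)/s}.$$

If $\beta>d$, this sum is bounded. A cutoff separating $x$ from $y$ bounds $\|m_x-m_y\|_*$ from below. The replacement error is of lower order, and the first case follows.

If $\beta<d$, the sum is $O(r^{(\beta-d)/s})$, so (10) is $O(\epsilon^{1+p/d})$. Conversely, a ball $B(x,c\epsilon^{1/d})$ has $\mu$-measure at most $\epsilon/2$. At least half of the atom at $x$ must leave this ball, which gives the lower bound.

Finally let $\beta=d$. The Whitney covering for $\ell(z)=|z-x|+r$ has $O(\log(1/r))$ balls. Since $X$ is connected, a chain of distinct, consecutively intersecting balls joins one containing $x$ to one of radius comparable to $1$. Consecutive averages of $u$ differ by at most $C\Gamma_u(5AB_j)^{1/s}$. At the two ends, ii) compares the averages with $\langle m_x,u\rangle$ and $\langle\mu,u\rangle$, with errors at most $C\mathcal E(u)^{1/s}$. Hölder's inequality and bounded overlap give
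$$\|m_x-\mu\|_*\le C\log^{1/\alpha}(1/r).$$

For the lower bound, let $u$ be the sum of cutoffs for the balls $B(x,4^{-k})$ with $r\le4^{-k}\le|x-y|/4$. Their energy measures are supported on disjoint closed annuli. Hence $\mathcal E(u)\le C\log(1/r)$, while $\langle m_x-m_y,u\rangle\ge c\log(1/r)$ for small $r$. So (10) is of order $\epsilon^\alpha\log(1/\epsilon)$, and the replacement error is again of lower order. ∎

### 3.3 Proof of Theorem 3

By [Ch], there are $\varrho\in(0,1)$ and nested partitions $\mathcal D_k$ of $X$, up to null sets, with $\mathcal D_0=\{X\}$. Their elements have diameter $O(\varrho^k)$ and measure $\asymp\varrho^{kd}$.

Let $f_k$ equal $\hat\mu_n(I)/\mu(I)$ on each $I\in\mathcal D_k$, and choose $m$ with $n\varrho^{md}\asymp1$. Then $W_p^p(\hat\mu_n,f_m\mu)\le Cn^{-p/d}$. For $k\le m$, the moment bounds for binomial variables give
$$\mathbb E\|f_k-1\|_{L^\alpha}^\alpha\le C(n\varrho^{kd})^{-\alpha/2}.$$
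The function $f_{k+1}-f_k$ has mean zero on each $I\in\mathcal D_k$. Applying ii) on balls of radius $C\varrho^k$ containing these sets, we obtain
$$\|(f_{k+1}-f_k)\mu\|_*\le C\varrho^{k\beta/s}\|f_{k+1}-f_k\|_{L^\alpha}.$$
Thus Theorem 1 i), Minkowski's inequality and (3) yield
$$\mathbb EW_p^p(\mu,f_m\mu)\le Cn^{-\alpha/2}\Big(\sum_{k<m}\varrho^{k(p/\alpha-d/2)}\Big)^\alpha.$$
All three upper bounds follow.

Balls of radius $cn^{-1/d}$ around the samples cover at most half of $\mu$. Hence $W_p^p(\hat\mu_n,\mu)\ge cn^{-p/d}$.

Next fix a nonconstant $u\in\mathcal F$. Comparing second and fourth moments gives $\mathbb E|\langle\hat\mu_n-\mu,u\rangle|\ge cn^{-1/2}$. Apply Lemma 3.2 to $tu$ and use $\mathbb E\langle\hat\mu_n,h\rangle=\langle\mu,h\rangle$:
$$ctn^{-1/2}\le\mathbb EW_p^p(\hat\mu_n,\mu)+Ct^s.$$
Optimizing over $t$ gives the lower bound $cn^{-\alpha/2}$. ∎

## 4 Optimal teleportation and heat flow on the Sierpiński gasket

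Let $q_1,q_2,q_3$ be the vertices of an equilateral triangle of side one, and put $F_i(x)=(x+q_i)/2$. From now on $X=K$ is the attractor of these maps, with the Euclidean distance.

For a word $w=w_1\cdots w_m$ write $F_w=F_{w_1}\circ\cdots\circ F_{w_m}$ and $K_w=F_w(K)$. Let $V_m$ be the set of corners of the cells $K_w$ with $|w|=m$. The measure is determined by $\mu(K_w)=3^{-|w|}$.

We use the following standard facts ([Ki], [Ku], [BP]). Put $E_0(u)=\sum_{i<k}(u(q_i)-u(q_k))^2$. The Dirichlet form of Brownian motion is the increasing limit
$$\mathcal E(u)=\lim_{m\to\infty}(5/3)^m\sum_{|w|=m}E_0(u\circ F_w),$$
with domain $\mathcal F=\{u\in C(K):\mathcal E(u)<\infty\}$. Its energy measures have no atoms, obey the chain rule, and satisfy
$$\Gamma_u(K_w)=(5/3)^{|w|}\mathcal E(u\circ F_w).$$
We have $\mathcal E(u)\ge E_0(u)$, with equality exactly for the harmonic extension of $u|_{V_0}$. This is an energy of type $(2,\beta)$, with
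$$p=\beta=\frac{\log5}{\log2}>d=\frac{\log3}{\log2},\qquad\alpha=2.$$
Let $\Delta$ be the generator of $\mathcal E$ on $L^2(\mu)$. For a continuous $\rho>0$ define Otto's norm
$$\|\nu\|_\rho:=\sup\Big\{\langle\nu,u\rangle:\ \int\rho\,d\Gamma_u\le1\Big\}.$$
It is finite on $\mathcal M_0$ by (9).

**Theorem 4.** *There is a constant $\kappa>0$ such that, for every continuous $\rho>0$ and every $\nu\in\mathcal M_0$,*
$$\lim_{\epsilon\searrow0}\epsilon^{-2}W_p^p(\rho\mu+\epsilon\nu_+,\rho\mu+\epsilon\nu_-)=\kappa\|\nu\|_\rho^2.$$
*More generally, let $\epsilon_n\searrow0$, let $\rho_n\to\rho$ in $L^\infty(\mu)$, and let $\nu_n\in\mathcal M_0$ converge to $\nu$ in total variation. Then*
$$\epsilon_n^{-2}\mathcal C(\rho_n\mu,\epsilon_n\nu_n)\to\kappa\|\nu\|_\rho^2.$$
*If $\phi_n$ are optimal potentials for these problems, then $\phi_n/\epsilon_n$ converges uniformly, modulo constants, to the maximizer over $\mathcal F$ of*
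$$\langle\nu,u\rangle-\frac1{4\kappa}\int\rho\,d\Gamma_u.\tag{11}$$

**Corollary 4.1.** *Let $\lambda_k$ be the nonzero eigenvalues of $-\Delta$, and let $\xi_k$ be independent standard Gaussians. Then*
$$nW_p^p(\hat\mu_n,\mu)\to\kappa\sum_k\frac{\xi_k^2}{\lambda_k}\quad\text{in law},\qquad n\,\mathbb EW_p^p(\hat\mu_n,\mu)\to\kappa\sum_k\frac1{\lambda_k}.$$

**Theorem 5.** *For $0\le\rho\in L^1(\mu)$ and $\tau>0$, the functional*
$$f\mapsto\int f\log f\,d\mu+\frac1{2\kappa\tau}W_p^p(f\mu,\rho\mu)$$
*has a unique minimizer $J_\tau\rho$ among nonnegative densities with the mass of $\rho$. As $n\to\infty$,*
$$(J_{t/n})^n\rho\to e^{t\Delta}\rho\quad\text{in }L^1(\mu),$$
*uniformly for $t$ in bounded intervals.*

**Remark 4.1.** We do not know the value of $\kappa$, nor whether Theorems 4 and 5 hold on the carpet. Homogenization of conductance networks on nested fractals was studied in [KK]. Here the cell problem is nonlinear and depends on the size of the flux, so we must also exclude oscillations in $\log\epsilon$.

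### 4.1 Transport between the three corners

Identify $j\in H:=\{j\in\mathbb R^3:\sum j_i=0\}$ with the measure $\sum j_i\delta_{q_i}$. On $H$ we write $\|j\|:=\|j\|_*=|j|/\sqrt3$. Set
$$G(j):=\mathcal C(\mu,j),\qquad\Phi(j):=G(j)/\|j\|^2.$$
The function $\Phi$ is even, and it is bounded by Theorem 1.

**Proposition 4.1.** *The limit $\kappa:=\lim_{j\to0}\Phi(j)$ exists and is positive.*

We shall prove this by joining transport plans in small cells. Joining plans leaves common atoms at the junctions. The next lemma removes them.

**Lemma 4.1.** *Let $0<\eta<1$, and let $(K_w)_{w\in\mathcal T}$ be a finite decomposition of $K$ into cells which overlap only at corners. Let $\nu=\sum_\iota\nu_\iota$ be a finite sum in $\mathcal M_0$, and let $b_\iota\in\mathcal M_+$. Suppose*
$$\sum_\iota|\nu_\iota|\le\sum_{w\in\mathcal T}\gamma_w,$$
*where $\gamma_w\in\mathcal M_+$ is carried by $K_w$ and has mass $a_w3^{-|w|}$, with $a_w\le\eta$. Then*
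$$\mathcal C\Big(\eta\mu+\sum_\iota b_\iota,\ \nu\Big)^{1/p}\le\Big(\sum_\iota\mathcal C(b_\iota,\nu_\iota)\Big)^{1/p}+C\Big(\eta^{-p/d}\sum_w15^{-|w|}a_w^{1+p/d}\Big)^{1/p}.$$

*Proof.* The measures $\sum(\nu_\iota)_+-\nu_+$ and $\sum(\nu_\iota)_--\nu_-$ are equal, nonnegative, and at most $\gamma:=\sum\gamma_w$. By (2),
$$\mathcal C\Big(\gamma+\sum b_\iota,\nu\Big)\le\sum\mathcal C(b_\iota,\nu_\iota).$$

For $a_w>0$, choose $k\ge0$ with $a_w/\eta\le3^{-k}<3a_w/\eta$. Divide $\gamma_w$ among the subcells of $K_w$ of level $|w|+k$, and spread it uniformly on each. The resulting density is at most $\eta$, and the cost of spreading is at most
$$a_w3^{-|w|}\cdot5^{-|w|}(3a_w/\eta)^{p/d}.$$
Thus $\gamma$ is replaced by a measure below $\eta\mu$. The triangle inequality and monotonicity in the background finish the proof. ∎

Let $e_i\in H$ be the unit vector proportional to $3\delta_{q_i}-\sum_k\delta_{q_k}$. Let $P_i$ be the orthogonal projection onto it, and put
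$$M_i:=I+2P_i.$$
The "$1/5$–$2/5$ rule" for harmonic extension says the following. If $u$ is harmonic with boundary values $a\in H$, then $u\circ F_i$ has boundary values $M_ia/5$, modulo constants.

The harmonic function $u$ with boundary values $j/3$ satisfies $\mathcal E(u,v)=\langle j,v\rangle$ for all $v\in\mathcal F$. Self-similarity of $\mathcal E$ therefore gives
$$j=\tfrac13\sum_i(F_i)_\#M_ij,\qquad\|j\|^2=\tfrac1{15}\sum_i\|M_ij\|^2.\tag{12}$$

The second identity defines a Markov chain $(Z_k)$ on $H\setminus\{0\}$, which underlies Kusuoka's measure [Ku]. It moves from $z$ to $M_iz$ with probability
$$\frac{\|M_iz\|^2}{15\|z\|^2}\ge\frac1{15}.$$
Each step multiplies the norm by a factor in $[1,3]$. At least one of the three factors is at least $\sqrt5$, so $\|Z_k\|\to\infty$ almost surely.

**Lemma 4.2.** *For each $\eta\in(0,1)$ there are $L\ge1$ and $N\in\mathbb N$ with the following property. If $z,v\ne0$ and $L\le\|v\|/\|z\|\le3L$, then some product $M$ of at most $N$ of the matrices $M_i$ satisfies*
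$$\min_\pm\|Mz\pm v\|<\eta\|v\|.$$

*Proof.* First we show that the directions of the vectors $Me_1$ are dense in the projective line. Let $D$ be their closure. It is invariant under each $M_i$, and it contains the direction of $e_i$ because $3^{-a}M_i^a\to P_i$.

In terms of the angle $\vartheta$ from $e_i$, the matrix $M_i$ acts by $\tan\vartheta\mapsto\frac13\tan\vartheta$. It maps $[-\pi/3,\pi/3]$ onto $[-\pi/6,\pi/6]$, with derivative less than one in the interior. The lines of the $e_i$ are $\pi/3$ apart, so $D$ contains all multiples of $\pi/6$. A longest gap of $D$ would therefore lie within $\pi/6$ of some $e_i$. Its preimage under $M_i$ would be a longer arc disjoint from $D$, which is impossible.

Next we claim that, for every $\delta>0$, all sufficiently large $t$ and all unit vectors $z$, some $Mz$ lies within $\delta t$ of $\pm te_1$. After replacing $z$ by $M_2z$ if necessary, we may assume $\|P_1z\|\ge c$. Since $P_1M_2P_1=\frac32P_1$, for fixed $b$ we have
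$$3^{-(a_0+\cdots+a_b)}M_1^{a_b}M_2\cdots M_2M_1^{a_0}\longrightarrow(3/2)^bP_1\qquad\text{as }\min_ia_i\to\infty.$$
The ratio $\log(3/2)/\log3$ is irrational. Hence the numbers $(3/2)^b3^a$, with $b$ in a suitable finite range and $a\in\mathbb Z$, approximate every positive number to any prescribed relative accuracy. For large $t$ the required $a$ is large, and the claim follows.

Choose finitely many products $U_l$ for which the directions of $U_le_1$ are $\eta/4$-dense. Apply the claim with $\delta=\eta/(2\max_l\|U_l\|)$, and then apply the appropriate $U_l$. This gives the required inequality whenever $\|v\|/\|z\|\ge L$, for some $L$.

The inequality is an open condition on $(z,v)$. Compactness of $\{\|z\|=1,\ L\le\|v\|\le3L\}$ gives the bound $N$. ∎

*Proof of Proposition 4.1.* Let $\kappa:=\liminf_{j\to0}\Phi(j)$ and fix $\eta\in(0,1/4)$. We use repeatedly that
$$\mathcal C(t\mu,j)=t^{-1}\Phi(j/t)\|j\|^2.$$

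There are arbitrarily small $j^*$ with $\Phi(j^*)\le\kappa+\eta$. If $\|j'\|\le\eta\|j^*\|$, then $\mathcal C(\eta\mu,j')\le C\eta\|j^*\|^2$. Apply Lemma 4.1 with the single cell $K$ and the pairs $(\mu,j^*)$ and $(\eta\mu,j')$. Since $p>d$, its error term is $o(\|j^*\|^{2/p})$. With $v=j^*/(1+2\eta)$, we find arbitrarily small vectors $v$ such that
$$\Phi\le\kappa+C\eta\quad\text{on }\ D(v):=\{j:\ \min_\pm\|j\pm v\|<\eta\|v\|\}.\tag{13}$$

Take $L,N$ from Lemma 4.2, and choose $n$ with $(1-15^{-N})^n\le\eta$. Choose $v_1,\dots,v_n$ satisfying (13) and $\|v_{i+1}\|\ge3^{N+2}\|v_i\|$. The number $a:=3^N\|v_n\|$ can be made as small as we wish.

Start the chain at any $j$ with $0<\|j\|<\|v_1\|/(3L)$. Let $T_i$ be the first time at which $\|Z_k\|\ge\|v_i\|/(3L)$. Then $\|Z_{T_i}\|\le\|v_i\|/L$ and $T_i+N<T_{i+1}$. By Lemma 4.2, conditionally on the past, the chain visits $D(v_i)$ between times $T_i$ and $T_i+N$ with probability at least $15^{-N}$.

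Stop the chain at its first visit to $\bigcup_iD(v_i)$, at time $T_n+N$, or at a large deterministic time, whichever comes first. This is a bounded stopping time $T$ with $\|Z_T\|\le a$. If the deterministic time is large enough, then $Z_T\in\bigcup_iD(v_i)$ with probability at least $1-2\eta$. Hence
$$\mathbb E\Phi(Z_T)\le\kappa+C\eta.$$

The stopped words form a finite decomposition $\mathcal T$ of $K$. Let $j_w$ be the value of $Z_T$ corresponding to $w\in\mathcal T$. By (12),
$$j=\sum_w3^{-|w|}(F_w)_\#j_w,\qquad\mathbb P(w)=15^{-|w|}\|j_w\|^2/\|j\|^2.$$
Since $2^p=5$, scaling gives
$$\mathcal C\big(\mu|_{K_w},3^{-|w|}(F_w)_\#j_w\big)=15^{-|w|}G(j_w).$$
Apply Lemma 4.1 to these pieces, with $a_w\le C\|j_w\|$. We obtain
$$\Big(\frac{\Phi(j/(1+\eta))}{1+\eta}\Big)^{1/p}\le\big(\mathbb E\Phi(Z_T)\big)^{1/p}+C\big(\eta^{-p/d}a^{p/d-1}\big)^{1/p}.$$
Choosing $a$ small enough, we conclude that $\limsup_{j\to0}\Phi(j)\le\kappa+C\eta$. As $\eta$ is arbitrary, the limit exists. It is positive by Theorem 2. ∎

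### 4.2 Proof of Theorem 4

We first show that the rescaled potentials are compact.

**Lemma 4.3.** *Suppose $\mu_0\ge a\mu$ and $W_p^p(\mu_0,\mu_1)\le bt^2$, where $0<t\le1$. If $\phi$ is an optimal potential, then $\phi/t$ is within uniform distance $Ct^{(p-d)/(p+d)}$ of a function of energy at most $C$, where $C=C(a,b)$. Consequently, along any sequence $t\to0$, the functions $\phi/t$ are precompact in $C(K)$ modulo constants.*

*Proof.* Take $u$ from Lemma 3.1 with $\delta^p=t^2$, so that $\mathcal E(u)\le Ct^2$. By (4) and (9), every $(x,y)\in S$ satisfies
$$\tfrac12|x-y|^p\le Ct|x-y|^{(p-d)/2}+t^2.$$
Hence $|x-y|\le Ct^{2/(p+d)}$. Since $\mu_0$ has full support, every $x\in K$ occurs in such a pair. The second estimate in (4) gives $\|u-\phi\|_\infty\le Ct^{2p/(p+d)}$. Compactness follows from (9) and the Arzelà–Ascoli theorem. ∎

For $t>0$ define
$$\Lambda_t^\rho(u):=t^{-2}\int\big((tu)^+-tu\big)\rho\,d\mu,$$
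where the superscript $+$ denotes the transform in (1). The integrand is nonnegative. We write $\Lambda_t$ when $\rho=1$.

If $u_t\to u$ uniformly in $C(K)$ as $t\to0$, then also $(tu_t)^+/t\to u$ uniformly. By (1),
$$t^{-2}\mathcal C(\rho\mu,t\nu)=\max_u\Big\{\langle\nu_+,u\rangle-\big\langle\nu_-,(tu)^+/t\big\rangle-\Lambda_t^\rho(u)\Big\}.\tag{14}$$

**Proposition 4.2.** *Let $\rho>0$ be continuous. Along every sequence $t\to0$:*

*i) If $u_t\to u$ uniformly, then $\liminf\Lambda_t^\rho(u_t)\ge\frac1{4\kappa}\int\rho\,d\Gamma_u$. The right side is read as $+\infty$ if $u\notin\mathcal F$.*

*ii) For every $u\in\mathcal F$ there are $u_t\to u$ uniformly with $\limsup\Lambda_t^\rho(u_t)\le\frac1{4\kappa}\int\rho\,d\Gamma_u$.*

*Proof.* By (14) and Proposition 4.1, uniform convergence $u_t\to u$ implies
$$\liminf\Lambda_t(u_t)\ge\sup_{j\in H}\big(\langle j,u\rangle-\kappa\|j\|^2\big)=\frac{E_0(u)}{4\kappa}.\tag{15}$$
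Let $|w|=m$. If both the integral and the maximum in the definition of $\Lambda_t(u)$ are restricted to $K_w$, scaling turns the result into
$$(5/3)^m\Lambda_{5^mt}(u\circ F_w).\tag{16}$$
Restricting the maximum can only decrease it. So (15) gives
$$\liminf\Lambda_t^\rho(u_t)\ge\frac1{4\kappa}\sum_{|w|=m}\Big(\min_{K_w}\rho\Big)(5/3)^mE_0(u\circ F_w).$$
Letting $m\to\infty$ proves i).

For ii), first let $\rho=1$ and let $u$ be harmonic. We may assume that $u$ is nonconstant. Let $j$ be the maximizer in (15), and let $tv_t$ be an optimal potential for $G(tj)$, normalized by $v_t(q_1)=u(q_1)$.

By Lemma 4.3, $(v_t)$ is precompact. Along a subsequence converging to $v$, (14) and i) give
$$\frac{\mathcal E(v)}{4\kappa}\le\lim\Lambda_t(v_t)=\langle j,v\rangle-\kappa\|j\|^2\le\frac{E_0(v)}{4\kappa}.$$
Equality must hold throughout. Thus $v$ is harmonic, and $j$ is also the maximizer in (15) for $v$. This forces $v=u$. Hence $v_t\to u$ and $\Lambda_t(v_t)\to E_0(u)/(4\kappa)$.

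Now let $\rho$ be general, and let $u$ be harmonic on each cell of level $m$. For $|w|=m$, take such a family $v_t^w\to u\circ F_w$. Given $\delta>0$, choose a nondecreasing $1$-Lipschitz function $\Theta:\mathbb R\to\mathbb R$ with $|\Theta-\mathrm{id}|\le\delta$ which is constant near each of the finitely many values $u(V_m)$. Define
$$u_t:=\Theta\circ v^w_{5^mt}\circ F_w^{-1}\quad\text{on }K_w.$$
For small $t$, these pieces agree and are constant in a fixed neighborhood of each point of $V_m$. Thus $u_t$ is continuous, and $u_t\to\Theta\circ u$ uniformly.

Composition with $\Theta$ does not increase $\Lambda_t$, because $\Theta(a)-\Theta(b)\le\max(a-b,0)$. Moreover, a point attaining the maximum in $(tu_t)^+(y)$ lies within $O(t^{1/p})$ of $y$. If the two points are in different cells, then both are near a common corner, where $u_t$ is constant. So for small $t$ the maximum may be restricted to the cell of $y$. By (16),
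$$\limsup\Lambda_t^\rho(u_t)\le\frac1{4\kappa}\sum_{|w|=m}\Big(\max_{K_w}\rho\Big)\Gamma_u(K_w).$$

Finally, the level $m$ harmonic interpolants of any $u\in\mathcal F$ converge uniformly to $u$, and have no more energy than $u$ in each level $m$ cell. Letting $\delta\to0$ and $m\to\infty$ along a diagonal sequence proves ii). ∎

*Proof of Theorem 4.* Since the integrand is nonnegative, $\Lambda^{\rho_n}_t=(1+o(1))\Lambda^\rho_t$, uniformly in $t$ and $u$. Theorem 1 and (9) give $\mathcal C(\rho_n\mu,\epsilon_n\nu_n)\le C\epsilon_n^2$. By Lemma 4.3, the maximizers $\phi_n/\epsilon_n$ in (14) are precompact modulo constants.

Along a subsequence converging to $u$, Proposition 4.2 i) bounds the upper limit of (14) by the value of (11) at $u$. Part ii) bounds the lower limit of (14) from below by the supremum of (11), which equals $\kappa\|\nu\|_\rho^2$.

So the values converge, and every limit point $u$ maximizes (11). This maximizer is unique modulo constants, by strict concavity. ∎

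*Proof of Corollary 4.1.* The norm $\|\cdot\|_*$ is Hilbertian. If $\varphi_k$ are the normalized eigenfunctions, then
$$\|\nu\|_*^2=\sum_k\langle\nu,\varphi_k\rangle^2/\lambda_k.$$
By (9), the vectors $\delta_x-\mu$ are bounded in this norm. The central limit theorem in Hilbert space gives
$$n\|\hat\mu_n-\mu\|_*^2\to\sum_k\xi_k^2/\lambda_k\quad\text{in law}.$$
Both sides have expectation $\sum_k1/\lambda_k$, so the left side is uniformly integrable.

Let $f_m\mu$ be obtained by spreading $\hat\mu_n$ uniformly within each cell of level $m$. Then $\hat\mu_n-f_m\mu$ is an average of $n$ independent centered vectors. By (9),
$$n\,\mathbb E\|\hat\mu_n-f_m\mu\|_*^2\le C2^{-m(p-d)}.$$
For fixed $m$, the function $\sqrt n(f_m-1)$ converges in law in a finite-dimensional space. Theorem 4, with background $\min(f_m,1)\mu$, therefore gives
$$nW_p^p(f_m\mu,\mu)-\kappa n\|f_m\mu-\mu\|_*^2\to0\quad\text{in probability}.$$
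Also $f_m\ge1/2$ with probability tending to one. On that event Theorem 1 gives $W_p^p(f_m\mu,\hat\mu_n)\le C\|\hat\mu_n-f_m\mu\|_*^2$.

Use the triangle inequality, and let first $n\to\infty$ and then $m\to\infty$. This proves the limit law. The expectations converge because $W_p^p(\hat\mu_n,\mu)\le C\|\hat\mu_n-\mu\|_*^2$. ∎

### 4.3 Proof of Theorem 5

We first establish a comparison principle. In Euclidean domains, this principle and the resulting $L^1$ contraction were proved by Jacobs, Kim and Tong [JKT].

**Lemma 4.4.** *The map $J_\tau$ is well defined, order preserving and nonexpansive in $L^1(\mu)$, and it fixes constants. If $\rho\ne0$ and $\epsilon=2\kappa\tau$, then $J_\tau\rho=e^{-\phi/\epsilon}$, where $\phi$ is an optimal potential for $((J_\tau\rho)\mu,\rho\mu)$.*

*Proof.* The case $\rho=0$ is trivial. Otherwise consider, on $C(K)$,
$$D_\rho(\phi):=\int\phi^+\rho\,d\mu+\epsilon\int e^{-\phi/\epsilon}d\mu.$$
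Replacing $\phi$ by $\min_y(\phi^+(y)+|\cdot-y|^p)$ does not decrease $\phi$ and leaves $\phi^+$ unchanged. So we may minimize over $p$-Lipschitz functions. On these, $D_\rho$ is coercive in the additive constant. A minimizer $\phi$ therefore exists, and it is unique by strict convexity.

Put $f=e^{-\phi/\epsilon}$. The first term of $D_\rho$ is convex, so minimality gives
$$\int(\psi^+-\phi^+)\rho\,d\mu\ge\int(\psi-\phi)f\,d\mu\qquad(\psi\in C(K)).$$
Thus $f$ has the mass of $\rho$, and $\phi$ is an optimal potential for $(f\mu,\rho\mu)$. For every other density $g$ of that mass, (1) yields
$$\epsilon\int g\log g\,d\mu+W_p^p(g\mu,\rho\mu)\ge\epsilon\int g\log(g/f)\,d\mu-\int\phi^+\rho\,d\mu,$$
with equality at $g=f$. Hence $f$ is the unique minimizer $J_\tau\rho$.

Let $\rho\le\rho'$, with corresponding minimizers $\phi,\phi'$. We have $(\phi\vee\phi')^+=\phi^+\vee\phi'^+$ and $(\phi\wedge\phi')^+\le\phi^+\wedge\phi'^+$. Consequently
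$$D_\rho(\phi\vee\phi')+D_{\rho'}(\phi\wedge\phi')\le D_\rho(\phi)+D_{\rho'}(\phi').$$
By uniqueness $\phi\vee\phi'=\phi$, that is, $J_\tau\rho\le J_\tau\rho'$.

A map which preserves order and mass is nonexpansive in $L^1$ [CT]: compare the images of two densities with the image of their maximum. Constants are fixed because they minimize both terms of the functional. ∎

We use the nonlinear Chernoff theorem of Brezis and Pazy [BrP], in the following form. Let $\mathcal D$ be a closed convex subset of a Banach space. Let $\mathcal A$ be an accretive operator whose domain is dense in $\mathcal D$ and whose resolvents map $\mathcal D$ into itself. Suppose that $J_\tau:\mathcal D\to\mathcal D$ are nonexpansive and that, for all $f\in\mathcal D$ and $\lambda>0$,
$$\big(I+\lambda\tau^{-1}(I-J_\tau)\big)^{-1}f\to(I+\lambda\mathcal A)^{-1}f\qquad\text{as }\tau\to0.\tag{17}$$
Then $(J_{t/n})^nf\to e^{-t\mathcal A}f$, uniformly for bounded $t$.

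Take $\mathcal D=\{\rho\in L^1(\mu):a\le\rho\le b\}$ with $0<a<b$, and let $\mathcal A$ be $-\Delta$ restricted to $\mathcal D$. By Lemma 4.4 and the Markov property of the heat semigroup, only (17) remains to be checked.

Let $\rho_\tau\in\mathcal D$ be the left side of (17). It is the fixed point of the strict contraction $\rho\mapsto(\tau f+\lambda J_\tau\rho)/(\tau+\lambda)$. Put $f_\tau=J_\tau\rho_\tau$ and $\epsilon=2\kappa\tau$. Then
$$\frac{f_\tau-\rho_\tau}{\epsilon}=\frac{\rho_\tau-f}{2\kappa\lambda},\tag{18}$$
and the right side is bounded in $L^\infty$. Theorem 1 and (9) give $W_p^p(f_\tau\mu,\rho_\tau\mu)\le C\epsilon^2$.

By Lemmas 4.3 and 4.4, the bounded functions $-\log f_\tau$ are precompact in $C(K)$ as $\tau\to0$. Along a subsequence they converge uniformly to some $v$. Then $f_\tau$ and $\rho_\tau$ converge in $L^\infty$ to $\rho:=e^{-v}$.

Apply Theorem 4 with background $\min(f_\tau,\rho_\tau)\mu$ and the perturbation (18). It shows that $v\in\mathcal F$, and that $v$ maximizes
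$$u\mapsto\frac1{2\kappa\lambda}\int(\rho-f)u\,d\mu-\frac1{4\kappa}\int\rho\,d\Gamma_u.$$
The Euler–Lagrange equation and the chain rule give
$$\frac1\lambda\int(\rho-f)u\,d\mu=\int\rho\,d\Gamma(v,u)=-\mathcal E(\rho,u)\qquad(u\in\mathcal F).$$
Thus $\rho=(I-\lambda\Delta)^{-1}f$. Every subsequence has the same limit, which proves (17).

The theorem follows for initial densities bounded above and away from zero. These are dense among the nonnegative $L^1$ densities, and both $J_\tau$ and $e^{t\Delta}$ are nonexpansive. The general case follows. ∎
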